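\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\al{{\alpha}}
\newcommand\wti[1]{{\widetilde{#1}}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\ind{\operatorname{ind}}
\newcommand\gr{\operatorname{gr}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Sg{\operatorname{Sg}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\el{\mathsf{ell}}
\newcommand\EP{\mathsf{EP}}
\newcommand\even{\mathsf{even}}
\newcommand\rr{\mathsf{r}}
\newcommand\Pin{\mathsf{Pin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

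\numberwithin{equation}{subsection}

\begin{document}

\title[An elementary proof of algebraic Dirac induction]{An elementary proof of the algebraic Dirac induction theorem for graded affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ciubotaru, Opdam and Trapa proved that the algebraic Dirac induction map $\Ind_D$ is an isometric isomorphism from the elliptic space of a Weyl group onto that of the graded affine Hecke algebra $\bH$, inverse to restriction. We give a short, self-contained proof, based on calculations with commutators in $\bH$. It makes no use of the affine Hecke algebra, of tempered modules, of the Langlands classification, or of a case-by-case construction of modules. It applies to every finite real reflection group and to all complex parameters.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begin{small}
\tableofcontents
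\end{small}

\section{Introduction}\label{s:1}

\subsection{}\label{s:1.1}
The graded affine Hecke algebra $\bH$ of Drinfeld \cite{Dr} and Lusztig \cite{L} is a filtered deformation of $S(V_\bC)\rtimes W$, where $W$ is a finite reflection group acting on $V$. Its irreducible modules depend on the deformation parameter $k$ in a complicated way. Modulo parabolically induced modules, however, its complexified Grothendieck group does not depend on $k$: restriction to $W$ identifies it with the elliptic space of $W$ studied by Reeder \cite{R}. Ciubotaru, Opdam and Trapa \cite[Theorem 1.1]{COT} expressed the inverse identification in terms of spin modules, by analogy with Dirac induction for real groups.

The difficult part of their theorem is the assertion that restriction is an isometric bijection. In \cite{COT} this is imported from the affine Hecke algebra through the reduction theorems of \cite{L}. It rests on \cite{OS,OS1,S2}, and thus on the Schwartz algebra and the theory of the discrete series. Other routes to parts of the assertion are known:
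\begin{enumerate}
\item Chan \cite{Ch} obtains the isometry from an explicit Koszul resolution;
\item Solleveld \cite{S1} obtains surjectivity, for Weyl groups and real parameters, from periodic cyclic homology and an analysis of the modules induced from discrete series;
\item Ciubotaru and He \cite{CH} compute the dimension of the elliptic space for Weyl groups and complex parameters. They use the cocenter, the Langlands classification and the operators of \cite{BDK}, and they construct the required modules case by case.
\end{enumerate}
The purpose of this paper is to prove the whole theorem without any of this structure theory.

\subsection{}\label{s:1.2}
We now state the result; full definitions are given in sections \ref{s:2} and \ref{s:4}. Let $\overline R_\bC(W)$ and $\overline R_\bC(\bH)$ be the complexified Grothendieck groups of finite-dimensional modules, modulo the span of the modules induced from proper parabolic subgroups and subalgebras. They carry the elliptic pairing $\langle~,~\rangle^\el_W$ and the Euler-Poincar\'e pairing $\langle~,~\rangle^\EP_\bH$, and restriction gives a map
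\begin{equation}
\rr:\overline R_\bC(\bH)\to\overline R_\bC(W).
\end{equation}
The spin modules $S^\pm$ are representations of a double cover $\wti W'$ of a subgroup $W'\subset W$ of index at most two. For an integral class $\delta\in\overline R_\bZ(W)$, let $\wti\delta^+$ be the positive part of the virtual module $\delta\otimes(S^+-S^-)$. Dirac induction is defined by extending linearly
\begin{equation}
\Ind_D(\delta)=\Phi\bigl([\bH\otimes_{W'}((\wti\delta^+)^*\otimes(S^+-S^-))]\bigr),
\end{equation}
where $\Phi$ converts a virtual projective module of zero-dimensional support into an element of $\overline R_\bC(\bH)$.

\begin{theorem}\label{t:main}
Let $W$ be a finite real reflection group and $k$ a complex parameter function.
\begin{enumerate}
\item The map $\rr$ is an isometric isomorphism. In particular, the radical of the Euler-Poincar\'e pairing is the span of the properly induced modules.
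\item The map $\Ind_D$ is well-defined and equals $\rr^{-1}$. For all $\delta\in\overline R_\bC(W)$ and $X\in\overline R_\bC(\bH)$,
\begin{equation}\label{e:main}
\langle\Ind_D(\delta),X\rangle^\EP_\bH=\langle\delta,\rr(X)\rangle^\el_W.
\end{equation}
\end{enumerate}
\end{theorem}

For Weyl groups and $k\ge0$, part (2) is \cite[Theorem 1.1]{COT}, and part (1) is the input quoted there. The analytic realization of discrete series in the second half of \cite{COT} is a separate result, which we do not treat.

\subsection{}\label{s:1.3}
Surjectivity of $\rr$ is proved without producing a single module. If it failed, some nonzero central element of $\bC[W]$ would have trace zero on every finite-dimensional $\bH$-module. Being a combination of idempotents, it would then be a sum of commutators in $\bH$, and a calculation with leading terms excludes this. For injectivity, we start from a virtual character that vanishes on the elliptic elements of $W$. We subtract one induced character for each conjugacy class of proper parabolic subgroups, and the result is zero.

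Several ingredients are due to others, although we prove them all. Proposition \ref{p:EP} is Chan's formula \cite{Ch}; we replace his explicit differentials by the standard lifting of a graded resolution. Proposition \ref{p:comm} is contained in Solleveld's calculation of $HH_*(\bH)$ by a spectral sequence \cite[section 3]{S1}, and our direct proof borrows his idea of choosing representatives that commute. The idempotent argument in Proposition \ref{p:surj} is that of He \cite[section 2.2]{He}, and it also appears in \cite{T}. Lemmas \ref{l:span} and \ref{l:char} are versions of the spanning set and the Mackey formula of \cite{CH}. The spin calculation in section \ref{s:4} follows \cite{CT,COT}.

The simplification comes from two points. First, Proposition \ref{p:comm} and the idempotent argument together give surjectivity, and so replace the study of particular modules in \cite{OS1,S1,CH}. Second, we test characters only on elements invariant under the normalizer of a parabolic subgroup. This makes it unnecessary to compare modules induced from conjugate parabolic subgroups, a step for which \cite{CH} uses the Langlands classification.

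\begin{notation}
For an algebra or finite group $A$, we write $R_\bZ(A)$ for the Grothendieck group of finite-dimensional complex $A$-modules, $R_\bC(A)$ for its complexification, and $\Theta_X$ for the character of $X\in R_\bC(A)$. Hermitian pairings are conjugate-linear in the first variable. We abbreviate $\otimes_{\bC[W]}$ to $\otimes_W$, and $[A,B]$ is the span of the commutators $[a,b]$ with $a\in A$, $b\in B$.
\end{notation}

\section{Preliminaries: the two elliptic spaces}\label{s:2}

\subsection{The reflection group}\label{s:2.1}
Let $V$ be a Euclidean space of dimension $n\ge1$, spanned by a reduced root system which need not be crystallographic. Let $F$ be a basis of the root system, $W$ the reflection group, and $\ell$ the length function. For $P\subset F$, let $W_P$ be the subgroup generated by the reflections $s_\al$, $\al\in P$. Write $V^P$ and $V^w$ for the subspaces of the complexification $V_\bC$ fixed by $W_P$ and by $w\in W$. We use three classical facts; see \cite[section 1.12]{Hu} and \cite[section 3.2]{GP}.
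\begin{enumerate}
\item[(W1)] $W_P$ is the pointwise stabilizer of $V^P$, and $\dim V^P=n-|P|$.
\item[(W2)] Every element of $W$ is conjugate to an element $w$ with $V^w=V^P$ for some $P\subset F$. By (W1), $w\in W_P$.
\item[(W3)] Every element of $W$ is conjugate to its inverse. Thus finite-dimensional $W$-modules are self-dual.
\end{enumerate}
An element $w$ is \emph{elliptic} if $V^w=0$, or equivalently if no conjugate of $w$ lies in a proper $W_P$. Its eigenvalues are then $-1$ or occur in nonreal conjugate pairs, so $\det(1-w)>0$ and $\det w=(-1)^n$.

\subsection{The graded affine Hecke algebra}\label{s:2.2}
Let $k:F\to\bC$ take equal values on $W$-conjugate roots.

\begin{definition}[\cite{L}]
The algebra $\bH$ is the vector space $S(V_\bC)\otimes\bC[W]$, with the two factors as subalgebras and with the relations
\begin{equation}\label{e:rel}
s_\al\, p=s_\al(p)\,s_\al+k_\al\frac{p-s_\al(p)}{\al},\qquad \al\in F,\ p\in S(V_\bC).
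\end{equation}
\end{definition}

Let $\bH^d$ be the span of the elements $pw$ with $\deg p\le d$, so that $\bH^{-1}=0$ and $\bH^0=\bC[W]$. The associated graded algebra is $\gr\bH=S(V_\bC)\rtimes W$. The image of an element of $\bH^d$ in $\bH^d/\bH^{d-1}$ is called its \emph{symbol} in degree $d$. Induction on the length in (\ref{e:rel}) gives
\begin{equation}\label{e:tri}
p\,x\in x\cdot x^{-1}(p)+\sum_{\ell(x')<\ell(x)}x'S(V_\bC),\qquad x\in W,\ p\in S(V_\bC).
\end{equation}
Again by (\ref{e:rel}), $S(V^P)$ commutes with $W_P$, and $Z=S(V_\bC)^W$ is central. The algebra $Z$ is finitely generated and $\bH$ is a finite $Z$-module. Hence an irreducible $\bH$-module is finite-dimensional, and $Z$ acts on it by a \emph{central character} $W\lambda$, $\lambda\in V_\bC^*$.

Let $\bH_P$ be the subalgebra generated by $S(V_\bC)$ and $W_P$. For an $\bH_P$-module $Y$, put $\ind_PY=\bH\otimes_{\bH_P}Y$. As a $W$-module, this is $\bC[W]\otimes_{W_P}Y$.

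\subsection{The elliptic pairing for $W$}\label{s:2.3}
Following \cite{R}, set
\begin{equation}
\langle\delta,\mu\rangle^\el_W=\frac1{|W|}\sum_{w\in W}\overline{\Theta_\delta(w)}\,\Theta_\mu(w)\det(1-w),\qquad\delta,\mu\in R_\bC(W).
\end{equation}
Let $\overline R_\bC(W)$ be the quotient of $R_\bC(W)$ by the span of the representations induced from the $W_P$ with $P\ne F$, and let $\overline R_\bZ(W)$ be the image of $R_\bZ(W)$. By Frobenius reciprocity, the orthogonal complement of this span for the usual character pairing consists of the class functions supported on the elliptic set. So the span itself consists of the class functions vanishing on that set. It follows that $\langle~,~\rangle^\el_W$ descends to a positive definite form on $\overline R_\bC(W)$.

\subsection{The Euler-Poincar\'e pairing for $\bH$}\label{s:2.4}
For finite-dimensional $\bH$-modules $X,Y$, set $\langle X,Y\rangle^\EP_\bH=\sum_i(-1)^i\dim\Ext^i_\bH(X,Y)$.

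\begin{proposition}[\cite{Ch}]\label{p:EP}
This sum is finite and equals $\langle X|_W,Y|_W\rangle^\el_W$.
\end{proposition}

\begin{proof}
Let $N=\bigcup_{d\ge0}N^d$ be a filtered $\bH$-module, let $U$ be a $W$-module placed in degree $i$, and let $\phi:\gr\bH\otimes_WU\to\gr N$ be a graded surjection. Since $\bC[W]$ is semisimple, the map $U\to N^i/N^{i-1}$ lifts to a $W$-map $U\to N^i$. This gives a filtered map $\bH\otimes_WU\to N$ inducing $\phi$. By induction on the degree it is onto in each filtration degree, and so its kernel $N'$ satisfies $\gr N'=\ker\phi$.

Place $X$ in degree zero. Then $V_\bC$ acts by zero on $\gr X$, which therefore has the Koszul resolution with terms $\gr\bH\otimes_W(\wedge^iV_\bC\otimes X)$, $0\le i\le n$. Apply the preceding paragraph to $X$ and to the successive kernels. We obtain a projective resolution of $X$ with terms $\bH\otimes_W(\wedge^iV_\bC\otimes X)$. Hence
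\[
\langle X,Y\rangle^\EP_\bH=\sum_{i=0}^n(-1)^i\dim\Hom_W(\wedge^iV_\bC\otimes X,Y),
\]
and the character of $\sum_i(-1)^i\wedge^iV_\bC$ is $\det(1-w)$.
\end{proof}

Let $\overline R_\bC(\bH)$ be the quotient of $R_\bC(\bH)$ by the span of the modules $\ind_PY$ with $P\ne F$. Restriction to $W$ induces $\rr:\overline R_\bC(\bH)\to\overline R_\bC(W)$. By the proposition, $\langle~,~\rangle^\EP_\bH$ defines a Hermitian form on $\overline R_\bC(\bH)$, and $\rr$ preserves the forms.

\section{The restriction map}\label{s:3}

In this section we show that $\rr$ is bijective. Two facts are used repeatedly, for $w\in W$. The first is the identity
\begin{equation}\label{e:grcomm}
[\xi,pw]=(1-w)(\xi)\,p\,w\quad\text{in }\gr\bH,\qquad \xi\in V_\bC,\ p\in S(V_\bC).
\end{equation}
The second is a consequence of $V_\bC=V^w\oplus(1-w)V_\bC$, namely
\begin{equation}\label{e:split}
S(V_\bC)=S(V^w)\oplus\bigl((1-w)V_\bC\bigr)\cdot S(V_\bC).
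\end{equation}

\subsection{Commutators of degree zero}\label{s:3.1}

\begin{proposition}\label{p:comm}
If a central element $a$ of $\bC[W]$ lies in $[\bH,\bH]$, then $a=0$.
\end{proposition}

\begin{proof}
Put $h^\natural=|W|^{-1}\sum_{g\in W}ghg^{-1}$, and define
\[
\partial:V_\bC\otimes\bH\to\bH,\qquad\partial(\xi\otimes h)=[\xi,h]^\natural.
\]
The identity $[bc,h]=[b,ch]+[c,hb]$ shows that $[\bH,\bH]=[V_\bC,\bH]+[\bC[W],\bH]$. The operation $\natural$ kills the second summand, so $a=a^\natural$ lies in the image of $\partial$. Let $g\in W$ act on $V_\bC\otimes\bH$ by $\xi\otimes h\mapsto g(\xi)\otimes ghg^{-1}$. Since $g(\xi)-g\xi g^{-1}\in\bC[W]$, we have $\partial\circ g=\partial$.

Write $a=\partial t$ with $t\in V_\bC\otimes\bH^d$ and $d\ge-1$ minimal. If $d=-1$ we are done, so suppose that $d\ge0$. By averaging we may take $t$ to be $W$-invariant. Let $\sum_wt_ww$ be its symbol, where $t_w\in V_\bC\otimes S(V_\bC)$. As this is invariant, the operation $\natural$ has no effect on the symbol of $\partial t$ in degree $d+1$. That symbol is zero, because $a\in\bH^0$. By (\ref{e:grcomm}), each $t_w$ therefore lies in the kernel of
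\[
V_\bC\otimes S(V_\bC)\to S(V_\bC),\qquad\xi\otimes p\mapsto(1-w)(\xi)\,p.
\]
In the relevant degree, this kernel is spanned by elements of two kinds:
\begin{enumerate}
\item[(a)] $\xi\otimes(1-w)(\eta)\,p-\eta\otimes(1-w)(\xi)\,p$, with $\xi,\eta\in V_\bC$ and $p$ homogeneous of degree $d-1$;
\item[(b)] $\xi\otimes f$, with $\xi\in V^w$ and $f\in S(V^w)$ homogeneous of degree $d$.
\end{enumerate}
Indeed, these span the part $V^w\otimes S(V_\bC)$ of the kernel, by (\ref{e:split}). On the complement $(1-w)V_\bC$ of $V^w$ the map $1-w$ is invertible, and the kernel there is spanned by the Koszul relations, which are of kind (a).

Each of these elements, multiplied by $w$, is the symbol of an element of $V_\bC\otimes\bH^d$ killed by $\partial$. For (a), take
\[
\xi\otimes[\eta,pw]-\eta\otimes[\xi,pw];
\]
it is killed by $\partial$ because $\xi$ and $\eta$ commute in $\bH$. For (b), the space $\ker\partial$ is $W$-stable, so by (W2) we may assume that $V^w=V^P$ and $w\in W_P$. Then $\xi$ commutes with $fw$ in $\bH$, and we take $\xi\otimes fw$.

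We can thus subtract from $t$ an element of $\ker\partial$ with the same symbol. This contradicts the minimality of $d$.
\end{proof}

\subsection{Surjectivity}\label{s:3.2}

\begin{proposition}\label{p:surj}
The restriction map $R_\bC(\bH)\to R_\bC(W)$ is onto.
\end{proposition}

\begin{proof}
The dual space of $R_\bC(W)$ is the center of $\bC[W]$. If the map is not onto, there is thus a nonzero central $a\in\bC[W]$ with $\Theta_X(a)=0$ for all finite-dimensional $\bH$-modules $X$. By Proposition \ref{p:comm}, $a$ has nonzero image in the finitely generated $Z$-module $M=\bH/[\bH,\bH]$. This image remains nonzero in the localization at some maximal ideal $\mathfrak m$ of $Z$. By Krull's intersection theorem, it lies outside $\mathfrak m^jM$ for some $j$. In other words, the image $b$ of $a$ in the finite-dimensional algebra $B=\bH/\mathfrak m^j\bH$ is not in $[B,B]$.

Let $X_1,\dots,X_r$ be the irreducible $B$-modules. Choose representatives $e_1,\dots,e_r$ of the conjugacy classes of primitive idempotents of $B$, numbered so that $e_i$ has rank one on $X_i$ and acts by zero on the other irreducible modules. The element $a$ is a linear combination of idempotents, every idempotent of $B$ is a sum of primitive ones, and conjugate elements are congruent modulo $[B,B]$. Hence $b\equiv\sum_ic_ie_i$ modulo $[B,B]$ for some $c_i\in\bC$. Taking traces gives $c_i=\Theta_{X_i}(a)=0$. So $b\in[B,B]$, a contradiction.
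\end{proof}

\subsection{Test elements}\label{s:3.3}
Let $W$ act on the vector space $\bH$ by ${}^g(pw)=g(p)\,gwg^{-1}$. On $\bH^d$, this action agrees with conjugation modulo $\bH^{d-1}$. For $P\subset F$, put
\[
U_P=\operatorname{span}\{fw:\ f\in S(V^P),\ V^w=V^P\}\subset\bH_P,\qquad N_P=\{g\in W:\ gV^P=V^P\}.
\]
The action just defined of $N_P$ preserves $U_P$. Choose subsets $P_0=F,P_1,\dots,P_m$ such that the $V^{P_i}$ represent the $W$-conjugacy classes of the subspaces $V^P$, listed in order of nondecreasing dimension. Let $T_i$ be the space of $N_{P_i}$-invariants in $U_{P_i}$.

\begin{lemma}\label{l:span}
$\bH=[\bH,\bH]+T_0+\dots+T_m$.
\end{lemma}

\begin{proof}
We use induction on the degree. Let $u=pw$ with $p$ homogeneous of degree $d$, and work modulo $[\bH,\bH]+\bH^{d-1}$. We have $u\equiv gug^{-1}\equiv{}^gu$ for all $g\in W$, so by (W2) we may assume that $V^w=V^{P_i}$ for some $i$. By (\ref{e:grcomm}) and (\ref{e:split}) we may then assume that $p\in S(V^w)$, so that $u\in U_{P_i}$. Now $u$ is congruent to its average over $N_{P_i}$, which lies in $T_i$.
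\end{proof}

\begin{lemma}\label{l:char}
Let $P,Q\subset F$, $u\in U_P$ and $Y\in R_\bC(\bH_Q)$. Then
\begin{equation}\label{e:char}
\Theta_{\ind_QY}(u)=\sum_x\Theta_Y({}^{x^{-1}}u),
\end{equation}
where $x$ runs over the shortest representatives of the cosets $xW_Q$ with $xV^Q\subset V^P$.
\end{lemma}

\begin{proof}
We may take $Y$ to be a module, and $u=fw=wf$ as in the definition of $U_P$. For each double coset $C\in W_P\backslash W/W_Q$, let $x_C$ be its shortest element and put $Y_C=\bC[W_P]x_C\otimes Y$. Then $\ind_QY$ is the direct sum of the $Y_C$.

Let $x=x_C$, $v\in W_P$ and $y\in Y$. Since $f$ commutes with $W_P$, formula (\ref{e:tri}) gives
\[
u\cdot(vx\otimes y)\in wvx\otimes x^{-1}(f)y+\sum_{\ell(x_{C'})<\ell(x)}Y_{C'}.
\]
So $u$ is block triangular, and its diagonal block on $Y_C$ sends $vx\otimes Y$ into $wvx\otimes Y$. Only the cosets $vxW_Q$ fixed by $w$ contribute to the trace. By (W1), $w$ fixes $vxW_Q$ exactly when $vxV^Q\subset V^w=V^P$, that is, when $xV^Q\subset V^P$. In that case $x^{-1}W_Px\subset W_Q$, so $C$ is the single coset $xW_Q$. The diagonal block is then the action of $x^{-1}wx\cdot x^{-1}(f)$ on $Y$, whose trace is $\Theta_Y({}^{x^{-1}}u)$.
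\end{proof}

\subsection{Injectivity}\label{s:3.4}

\begin{proposition}\label{p:inj}
If $X\in R_\bC(\bH)$ and $\Theta_X$ vanishes on the elliptic elements of $W$, then $X$ is a linear combination of modules $\ind_PY$ with $P\ne F$.
\end{proposition}

\begin{proof}
Put $c_j=[N_{P_j}:W_{P_j}]$. If $i<j$, then no conjugate of $V^{P_j}$ is contained in $V^{P_i}$. So Lemma \ref{l:char} gives, for $Y\in R_\bC(\bH_{P_j})$,
\begin{equation}\label{e:triangular}
\Theta_{\ind_{P_j}Y}=0\ \text{ on }T_i\ \ (i<j),\qquad\qquad\Theta_{\ind_{P_j}Y}=c_j\Theta_Y\ \text{ on }T_j.
\end{equation}
Define $X_0=X$ and
\[
X_j=X_{j-1}-c_j^{-1}\ind_{P_j}\bigl(X_{j-1}|_{\bH_{P_j}}\bigr),\qquad1\le j\le m.
\]
The space $U_F$ is spanned by the elliptic elements of $W$, so $\Theta_{X_0}$ vanishes on $T_0$. By (\ref{e:triangular}) and induction, $\Theta_{X_j}$ vanishes on $T_0,\dots,T_j$. Hence $\Theta_{X_m}=0$ by Lemma \ref{l:span}. Irreducible characters are linearly independent, so $X_m=0$.
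\end{proof}

Propositions \ref{p:EP}, \ref{p:surj} and \ref{p:inj}, together with section \ref{s:2.3}, prove Theorem \ref{t:main}(1). In particular, $\overline R_\bC(\bH)$ is a finite-dimensional Hilbert space.

\section{Dirac induction}\label{s:4}

It remains to identify $\rr^{-1}$ with $\Ind_D$. The definitions in this section are those of \cite[section 4]{COT}.

\subsection{The spin modules}\label{s:4.1}
Let $C(V)$ be the complex Clifford algebra of $V$, and let $\wti W\subset\Pin(V)$ be the preimage of $W$. Conjugation by a lift $\wti w$ of $w$ acts on $V\subset C(V)$ as $\sgn(w)w$.

If $n$ is odd, put $W'=W$ and let $S^\pm$ be the two simple $C(V)$-modules. They differ by the parity automorphism, so $S^-\cong S^+\otimes\sgn$ as $\wti W$-modules. If $n$ is even, put $W'=\ker\sgn$ and let $S^\pm$ be the two simple $C(V)_\even$-modules, whose sum is the simple $C(V)$-module. In both cases $W'$ contains all elliptic elements. Let $\wti W'$ be the preimage of $W'$, with its usual character pairing $\langle~,~\rangle_{\wti W'}$, and put
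\[
i(\delta)=\delta\otimes(S^+-S^-)\in R_\bC(\wti W'),\qquad\delta\in R_\bC(W).
\]
For an $\bH$-module $X$, the class $I(X)=i(X|_W)$ is the equivariant index of the Dirac operator $X\otimes S^+\to X\otimes S^-$ of \cite{BCT}.

\begin{lemma}[\cite{CT}]\label{l:spin}
The map $i$ factors through $\overline R_\bC(W)$. For $\delta\in\overline R_\bZ(W)$, write $i(\delta)=\wti\delta^+-\wti\delta^-$, where $\wti\delta^\pm$ are representations with no common constituent. Then
\[
\langle\wti\delta^+,i(\mu)\rangle_{\wti W'}=\langle\delta,\mu\rangle^\el_W\qquad\text{for all }\mu\in\overline R_\bC(W).
\]
\end{lemma}

\begin{proof}
We first check that, for $\wti w\in\wti W'$ lifting $w$,
\begin{equation}\label{e:spin}
|\Theta_{S^+}(\wti w)-\Theta_{S^-}(\wti w)|^2=\frac2{[W:W']}\det(1-w).
\end{equation}
For even $n$, the left side is the supertrace of conjugation by $\wti w$ on $\End(S^+\oplus S^-)=C(V)\cong\wedge V_\bC$, which is $\det(1-w)$. For odd $n$, both sides vanish if $\sgn(w)=1$. If $\sgn(w)=-1$, the left side is four times the trace of conjugation on $\End(S^+)=C(V)_\even\cong\wedge^\even V_\bC$. That trace is $\frac12(\det(1-w)+\det(1+w))$, and $\det(1+w)=0$.

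By (\ref{e:spin}), $i$ factors through $\overline R_\bC(W)$, and $\langle i(\delta),i(\mu)\rangle_{\wti W'}=2\langle\delta,\mu\rangle^\el_W$. Let $\Sg$ be tensoring with $\sgn$ if $n$ is odd, and conjugation by an element of $\wti W\setminus\wti W'$ if $n$ is even. It permutes the irreducible $\wti W'$-modules and sends $\mu\otimes S^\pm$ to $\mu\otimes S^\mp$. Hence it negates the image of $i$ and exchanges $\wti\delta^+$ with $\wti\delta^-$. Therefore
\[
\langle\wti\delta^+,i(\mu)\rangle_{\wti W'}=-\langle\wti\delta^-,i(\mu)\rangle_{\wti W'}=\tfrac12\langle i(\delta),i(\mu)\rangle_{\wti W'}=\langle\delta,\mu\rangle^\el_W.\qedhere
\]
\end{proof}

\subsection{The map $\Phi$}\label{s:4.2}
Let $K_0(\bH)_\bC$ be the complexified Grothendieck group of finitely generated projective $\bH$-modules. The \emph{rank pairing} on $K_0(\bH)_\bC\times R_\bC(\bH)$ is the sesquilinear extension of $[M,X]=\dim\Hom_\bH(M,X)$. If $M$ is defined by an idempotent $N\times N$ matrix over $\bH$, then $[M,X]$ is the trace of this matrix on $X^N$.

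\begin{definition}
For $A\in K_0(\bH)_\bC$, let $\supp(A)$ be the set of central characters of the irreducible modules $X$ with $[A,X]\ne0$. Let $F_0H_0(\bH)$ be the space of classes with zero-dimensional (that is, finite) support, modulo those with empty support.
\end{definition}

\begin{lemma}\label{l:Phi}
There is a unique linear map $\Phi:F_0H_0(\bH)\to\overline R_\bC(\bH)$ such that $[A,X]=\langle\Phi(A),X\rangle^\EP_\bH$ for all $A$ and $X$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:main}(1), it suffices to show that $[A,\ind_PY]=0$ when $\supp(A)$ is finite, $P\ne F$ and $Y$ is irreducible. For $\nu\in(V_\bC^*)^{W_P}$, let $Y_\nu$ be the twist of $Y$ by the automorphism of $\bH_P$ that fixes $W_P$ and sends $\xi\in V_\bC$ to $\xi+\nu(\xi)$. The modules $\ind_PY_\nu$ act on one vector space by matrices polynomial in $\nu$. For projective $M$, the integer $[M,\ind_PY_\nu]$ is thus a polynomial in $\nu$, and hence constant. So $[A,\ind_PY_\nu]$ is constant too. If $\lambda$ is an $S(V_\bC)$-weight of $Y$, then $\ind_PY_\nu$ has central character $W(\lambda+\nu)$. Since $(V_\bC^*)^{W_P}\ne0$, this lies outside $\supp(A)$ for some $\nu$, and the constant is zero.
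\end{proof}

\subsection{The map $\Ind_D$}\label{s:4.3}
Let $\delta\in\overline R_\bZ(W)$. The element $-1\in\wti W'$ acts by $-1$ on $\wti\delta^+$ and on $S^\pm$, so $(\wti\delta^+)^*\otimes S^\pm$ are $W'$-modules. Put
\begin{equation}
A_\delta=[\bH\otimes_{W'}((\wti\delta^+)^*\otimes S^+)]-[\bH\otimes_{W'}((\wti\delta^+)^*\otimes S^-)]\in K_0(\bH)_\bC.
\end{equation}
To say that $\Ind_D$ is well-defined means that $A_\delta$ has finite support, and that $\delta\mapsto\Phi(A_\delta)$ extends to a linear map on $\overline R_\bC(W)$.

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Let $X$ be a finite-dimensional $\bH$-module. By Frobenius reciprocity and (W3),
\[
[\bH\otimes_{W'}((\wti\delta^+)^*\otimes S^\pm),X]=\dim\Hom_{\wti W'}(X^*\otimes S^\pm,\wti\delta^+)=\langle\wti\delta^+,X\otimes S^\pm\rangle_{\wti W'}.
\]
Subtracting and applying Lemma \ref{l:spin}, we get
\begin{equation}\label{e:rank}
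[A_\delta,X]=\langle\wti\delta^+,I(X)\rangle_{\wti W'}=\langle\delta,\rr(X)\rangle^\el_W.
\end{equation}

For each central character in $\supp(A_\delta)$, choose an irreducible $X$ with that central character and with $[A_\delta,X]\ne0$. By (\ref{e:rank}), the vectors $\rr(X)$ are nonzero. Modules with distinct central characters have no nonzero $\Ext$ groups, since $Z$ acts on these through both characters. By Proposition \ref{p:EP}, the vectors $\rr(X)$ are therefore pairwise orthogonal. Thus $\supp(A_\delta)$ has at most $\dim\overline R_\bC(W)$ elements, and $\Phi(A_\delta)$ is defined.

Finally, Lemma \ref{l:Phi}, formula (\ref{e:rank}) and Theorem \ref{t:main}(1) give
\[
\langle\Phi(A_\delta),X\rangle^\EP_\bH=\langle\delta,\rr(X)\rangle^\el_W=\langle\rr^{-1}(\delta),X\rangle^\EP_\bH\qquad\text{for all }X.
\]
Hence $\Phi(A_\delta)=\rr^{-1}(\delta)$. Since $\overline R_\bZ(W)$ spans $\overline R_\bC(W)$, the map $\delta\mapsto\Phi(A_\delta)$ has a unique linear extension, namely $\rr^{-1}$. Formula (\ref{e:main}) follows because $\rr$ is an isometry.
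\end{proof}

\begin{thebibliography}{BDK}

\bibitem[BCT]{BCT} D.~Barbasch, D.~Ciubotaru, P.~Trapa, \emph{Dirac cohomology for graded affine Hecke algebras}, Acta Math. \textbf{209} (2012), 197--227.

\bibitem[BDK]{BDK} J.~Bernstein, P.~Deligne, D.~Kazhdan, \emph{Trace Paley-Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. \textbf{47} (1986), 180--192.

\bibitem[Ch]{Ch} K.~Y.~Chan, \emph{Duality for Ext-groups and extensions of discrete series for graded Hecke algebras}, Adv. Math. \textbf{294} (2016); arXiv:1410.1495.

\bibitem[CH]{CH} D.~Ciubotaru, X.~He, \emph{The cocenter of the graded affine Hecke algebra and the density theorem}, J. Pure Appl. Algebra \textbf{220} (2016); arXiv:1208.0914.

\bibitem[COT]{COT} D.~Ciubotaru, E.~Opdam, P.~Trapa, \emph{Algebraic and analytic Dirac induction for graded affine Hecke algebras}, J. Inst. Math. Jussieu \textbf{13} (2014), 447--486; arXiv:1201.2130.

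\bibitem[CT]{CT} D.~Ciubotaru, P.~Trapa, \emph{Characters of Springer representations on elliptic conjugacy classes}, Duke Math. J. \textbf{162} (2013), 201--223.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. \textbf{20} (1986), 58--60.

\bibitem[GP]{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

\bibitem[He]{He} X.~He, \emph{Modular representations of reductive $p$-adic groups and the kernel of the trace map}, preprint (2026), arXiv:2611.16847.

\bibitem[Hu]{Hu} J.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[L]{L} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[OS]{OS} E.~Opdam, M.~Solleveld, \emph{Homological algebra for affine Hecke algebras}, Adv. Math. \textbf{220} (2009), 1549--1601.

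\bibitem[OS1]{OS1} E.~Opdam, M.~Solleveld, \emph{Discrete series characters for affine Hecke algebras and their formal degrees}, Acta Math. \textbf{205} (2010), 105--187.

\bibitem[R]{R} M.~Reeder, \emph{Euler-Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups}, Compositio Math. \textbf{129} (2001), 149--181.

\bibitem[S1]{S1} M.~Solleveld, \emph{Homology of graded Hecke algebras}, J. Algebra \textbf{323} (2010); arXiv:0812.1661.

\bibitem[S2]{S2} M.~Solleveld, \emph{On the classification of irreducible representations of affine Hecke algebras with unequal parameters}, Represent. Theory \textbf{16} (2012), 1--87.

\bibitem[T]{T} \emph{Transfer of unitarity to Hecke algebras of Bernstein components}, preprint (2026), arXiv:2612.27516.

\end{thebibliography}

\end{document}
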